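\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\def\Z{{\mathcal Z}}
\def\Y{{\mathcal Y}}
\def\sh{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\im{{\mathfrak m}}
\def\e{{\varepsilon}}
\def\PP{{\bf P}}
\def\Lo{\otimes^{\bf L}}
\def\fini{{$\quad\quad\Box$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

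\title[Regularity of intersections and of Tor]{Optimal bounds for the Castelnuovo-Mumford regularity of intersections and of Tor modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regularity of a proper intersection $\Z$ of Cohen-Macaulay subschemes of a smooth non linear projective variety $\sh$ exceeds the sum of their regularities by at most $\lfloor \dim \Z/2\rfloor(\reg(\sh)-1)$. This bound is attained for any number $s\geq 2$ of subschemes and all values of $\dim\Z$ and $\reg(\sh)$, and gives the optimal form of a theorem of Chardin. A finer bound is obtained from the resolution of the residue field. We also give an optimal estimate for the regularity of Tor modules, with no assumption on projective dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

By the regularity of a closed subscheme $\sh$ of $\PP^n_k$ we mean that of its homogeneous coordinate ring, so that a hypersurface of degree $D$ has regularity $D-1$. We put $r'_\sh:=\max\{\reg(\sh)-1,0\}$, and use the same notation for graded rings.

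Suppose that $\sh$ is irreducible and that its singular locus has dimension at most one. Let $\Z=\Z_1\cap\cdots\cap\Z_s$ be a proper intersection in $\sh$, the $\Z_j$ being Cohen-Macaulay along $\Z$. Chardin proved in \cite[Theorem 0.1]{Ch} that
$$
\reg(\Z)\leq \sum_{j=1}^s\max\{\reg(\Z_j),r'_\sh\}+\lfloor(\dim\sh-1)/2\rfloor\, r'_\sh .
$$
Our aim is to find the best possible form of this inequality. It turns out that the maxima can be removed, and that the error term is governed by the dimension of the intersection instead of that of the ambient scheme.

\begin{thm}\label{A}
Let $k$ be a field, $\sh\subset\PP^n_k$ a closed subscheme, and $\Z_1,\ldots,\Z_s$ closed subschemes of $\sh$ with non empty intersection $\Z$. Suppose that at every point of $\Z$ outside a closed subset of dimension at most one, $\sh$ is regular, the $\Z_j$ are Cohen-Macaulay and they meet properly in $\sh$. Then
$$
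\reg(\Z)\leq \sum_{j=1}^s\reg(\Z_j)+\lfloor \dim\Z/2\rfloor\, r'_\sh .
$$
\end{thm}

One could hope that no error term is needed when $\sh$ is smooth. On the contrary, the one above cannot be lowered.

\begin{thm}\label{B}
Let $k$ be algebraically closed, $s\geq 2$, $z\geq 0$ and $r\geq 1$. There is a smooth hypersurface $\sh$ of regularity $r$ with the following property. For all large enough integers $r_1,\ldots,r_s$, there are Cohen-Macaulay subschemes $\Z_j\subset\sh$ with $\reg(\Z_j)=r_j$, meeting properly in a scheme $\Z$ of dimension $z$, such that
$$
\reg(\Z)=r_1+\cdots+r_s+\lfloor z/2\rfloor(r-1).
$$
\end{thm}

For a given $\sh$, with coordinate ring $S$, we have a finer estimate. Let $b_i^S(k)$ be the top degree of $\tor_i^S(k,k)$ and set
$$
\e^s_\ell(S):=\max_{i_1+\cdots+i_{s-1}\leq \ell}\ \sum_{j=1}^{s-1}\big(b^S_{i_j}(k)-i_j\big).
$$
This number is at most $\lfloor \ell/2\rfloor r'_S$, and it is zero if $S$ is Koszul.

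\begin{thm}\label{C}
{\rm (i)} Under the hypotheses of Theorem \ref{A},
$$
\reg(\Z)\leq \sum_{j=1}^s\reg(\Z_j)+\e^s_{\dim\Z}(S).
$$

{\rm (ii)} If $\sh$ is a complete intersection whose equations have largest degree $D\geq2$, this error term is $\lfloor\dim\Z/2\rfloor(D-2)$.

{\rm (iii)} Over an algebraically closed field of characteristic zero, let $\sh$ be any smooth complete intersection as in {\rm (ii)}, and let $c_1,c_2\geq2$ with $c_1+c_2\leq\dim\sh$. Then equality holds for two arithmetically Cohen-Macaulay normal subvarieties of codimensions $c_1$ and $c_2$ whose intersection is proper and normal.
\end{thm}

In particular, subadditivity can fail by an arbitrary amount for two subvarieties of a smooth sixfold that meet transversally along a smooth surface. All our extremal examples have $\dim\sh\geq\dim\Z+4$. We do not know whether a positive error term can be attained by divisors on a smooth variety, or with $\sh$ and all the $\Z_j$ smooth.

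These results come from estimates on Tor modules. Following work of Sidman \cite{Si}, Caviglia \cite{Ca2}, and Eisenbud, Huneke and Ulrich \cite{EHU} over polynomial rings, Chardin showed in \cite[Theorem 0.2]{Ch} that
$$
\max_i\{\reg(\tor_i^S(M,N))-i\}=\reg(M)+\reg(N)-\reg(S)
$$
when the higher Tor modules have dimension at most one and $M$ or $N$ has finite projective dimension; see also \cite{Ng}. The last assumption cannot be weakened to the vanishing of $\tor_i$ for $i\gg0$ (Example \ref{JS}). Without it, and over a field, Chardin, Ghosh and Nemati \cite[Theorem 1.1]{CGN} bound $\reg(\tor^S_i(M,N))-i$ by $\reg(M)+\reg(N)+\lfloor (i+d)/2\rfloor r'_S$, where $d=\min\{\dim M,\dim N\}$. We show that one may take for $d$ the dimension of the tensor product, and that the result is then optimal. Below, $\cd$ is the cohomological dimension with respect to $S_+$, which is the Krull dimension if $S_0$ is a field.

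\begin{thm}\label{D}
Let $S$ be a standard graded algebra over a Noetherian ring and $M_1,\ldots,M_s$ finitely generated graded $S$-modules. Set $T_j:=\tor_j^S(M_1,\ldots,M_s)$, assume $T_0\neq0$ and let $d:=\cd T_0$. If $i\geq 0$ and $\cd T_j\leq1$ for all $j\geq\max\{i,1\}$, then
$$
\reg(T_i)-i\leq\sum_{j=1}^s\reg(M_j)+\lfloor (i+d)/2\rfloor\, r'_S .
$$
Equality occurs for all values of $s\geq2$, $i$, $d$ and $\reg(S)\geq1$. If $S_0$ is a field, the last term may be replaced by $\e^s_{i+d}(S)$.
\end{thm}

As in \cite{GLP}, \cite{Ch} and \cite{Ng}, we work with the local cohomology of non acyclic complexes. Instead of resolving the modules over $S$, we build their derived tensor product over $S$ out of shifted copies of the one over a polynomial ring. All these copies are supported on the intersection, so that only the first few of them contribute. Over a complete intersection, we show that the last contribution cannot cancel when it has the largest possible degree. Optimality is thus reduced to a question on top cohomology, which we answer with degeneracy loci.

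\medskip
The plan is the following.
\medskip

\S 1. Local cohomology of complexes

\S 2. Upper bounds for Tor modules

\S 3. Regularity of an intersection

\S 4. The case of a complete intersection

\S 5. Optimality of the estimates

\S 6. On the hypotheses

\section{Local cohomology of complexes}

Let $S$ be a standard graded algebra over a Noetherian ring and $\im:=S_+$. For a graded module $H$, let $\fin(H):=\sup\{\mu\ |\ H_\mu\neq0\}$. For a finitely generated graded module $M$, the number $\cd M:=\sup\{p\ |\ H^p_\im(M)\neq0\}$ is the largest dimension of a fiber of $M$ over $S_0$ (see \cite[Proposition 3.1]{Ch}). Hence $\supp N\subseteq\supp M$ implies $\cd N\leq\cd M$.

Our complexes $X$ are graded, and $H_i(X)$ is finitely generated for all $i$ and zero for $i\ll0$. The support of $X$ is the union of the supports of the $H_i(X)$. We write $H^p_\im(X)$ for the cohomology of the tensor product of $X$ with the \v Cech complex on generators of $\im$, with $X_i$ placed in cohomological degree $-i$. For $p\in{\bf Z}$, set
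$$
\rho_p(X):=\fin(H^p_\im(X))+p .
$$
Thus $\reg(M)=\max_p\rho_p(M)$ for a module $M$, and $\rho_p(X)\leq\max\{\rho_p(X'),\rho_p(X'')\}$ for an exact triangle $X'\to X\to X''\to$.

\begin{lemma}\label{ss}
Let $X$ be a complex and $H_i:=H_i(X)$.

{\rm (i)} If $\reg(X_i)\leq r+i$ for all $i$, then $\rho_p(X)\leq r$ for all $p$.

{\rm (ii)} If $H_i=0$ for $i<j$ and $\cd H_i\leq d$ for all $i$, then $H^p_\im(X)=0$ for $p>d-j$, and $H^{d-j}_\im(X)\simeq H^d_\im(H_j)$.

\noindent Assume now that $H_i=0$ for $i<0$.

{\rm (iii)} The map $H^p_\im(X)\to H^p_\im(H_0)$ is onto if $\cd H_i\leq p+i$ for all $i\geq1$. It is bijective if $\cd H_i<p+i$ for all $i\geq1$.

{\rm (iv)} If $i\geq0$ and $\cd H_j\leq1$ for all $j\geq\max\{i,1\}$, then $\rho_q(H_i)-i\leq\rho_{q-i}(X)$ for all $q$.

{\rm (v)} If $\cd H_j\leq0$ for all $j\geq1$, then $H^{-i}_\im(X)\simeq H^0_\im(H_i)$ for all $i\geq0$.
\end{lemma}

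{\it Proof.} Since the \v Cech complex is finite, there are two convergent spectral sequences
$$
H^q_\im(X_i)\Rightarrow H^{q-i}_\im(X),\qquad H^q_\im(H_i)\Rightarrow H^{q-i}_\im(X).
$$
The first one gives (i). In the second one, the differential at step $t\geq2$ goes from a subquotient of $H^q_\im(H_i)$ to a subquotient of $H^{q+t}_\im(H_{i+t-1})$. The hypotheses of (ii), (iii), (iv) and (v) imply that no non zero differential starts or ends at $H^d_\im(H_j)$, $H^p_\im(H_0)$, $H^q_\im(H_i)$ and $H^0_\im(H_i)$, respectively. In the cases where an isomorphism is claimed, the other terms of the same total degree vanish. In (ii), so do all terms of larger total degree.\fini

\section{Upper bounds for Tor modules}

Let $M_1,\ldots,M_s$ be finitely generated graded $S$-modules with non zero tensor product. We will use the notations
$$
G:=M_1\Lo_S\cdots\Lo_SM_s,\qquad T_i:=H_i(G),\qquad d:=\cd T_0,\qquad \sigma:=\sum_j\reg(M_j).
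$$
The complex $G$ is the tensor product of free resolutions of the $M_j$, and $T_i$ is the multiple Tor module $\tor_i^S(M_1,\ldots,M_s)$. It is supported in $\bigcap_j\supp M_j=\supp T_0$. Therefore $H^p_\im(G)=0$ for $p>d$.

\begin{thm}\label{base}
For every $p\leq d$, one has $\rho_p(G)\leq\sigma+\lfloor(d-p)/2\rfloor\, r'_S$.
\end{thm}

{\it Proof.} Write $S=R/J$, with $R$ a standard graded polynomial ring over $S_0$. Say that a complex has {\it type} $(r,j)$ if, in the derived category of graded $R$-modules, it is isomorphic to a complex $F$ of finite free modules such that $F_i=0$ for $i<j$ and $F_i$ is generated in degrees at most $r+i$. Types add under $\Lo_R$.

A module of regularity at most $r$ is a quotient of a free $R$-module generated in degrees at most $r$, by a submodule of regularity at most $r+1$. By iteration, it has type $(r,0)$. So $M_j$ has type $(\reg(M_j),0)$. As $\reg(J)\leq\reg(S)+1$, the ideal $J$ has type $(r'_S+2,0)$.

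We prove a more general statement. Let $X_1,\ldots,X_s$ be complexes of $S$-modules of types $(r_a,j_a)$, with $\bigcap_a\supp X_a\subseteq\supp T_0$. Let $p\in{\bf Z}$ and $\ell:=d-p-\sum_a j_a$. Then
$$
\rho_p(X_1\Lo_S\cdots\Lo_SX_s)\leq\sum_a r_a+\lfloor\ell/2\rfloor\, r'_S.\leqno(*)
$$
If $\ell<0$, the left hand side is $-\infty$ by Lemma \ref{ss} (ii). If $\ell\geq0$ and $s=1$, $(*)$ follows from Lemma \ref{ss} (i) over $R$. We proceed by induction on the number $s$ of complexes and, for fixed $s$, on $\ell$.

Complete the multiplication map into an exact triangle of complexes of $S$-modules
$$
S\Lo_RX_s\longrightarrow X_s\longrightarrow X'\longrightarrow .
$$
Its three terms are supported in $\supp X_s$. Over $R$, the first map has the section $X_s\to S\Lo_RX_s$, whose cone is $J\Lo_RX_s$ shifted by one homological degree. Hence, over $R$, $X'$ is $J\Lo_RX_s$ shifted by two, and it has type $(r_s+r'_S,j_s+2)$.

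Now tensor the triangle with $X_1\Lo_S\cdots\Lo_SX_{s-1}$. For the third term, $\ell$ is replaced by $\ell-2$ and $\sum r_a$ by $\sum r_a+r'_S$, so its $\rho_p$ is bounded by the right hand side of $(*)$. The first term is the product of the $s-1$ complexes $X_1,\ldots,X_{s-2}$ and
$$
X_{s-1}\Lo_S(S\Lo_RX_s)\simeq X_{s-1}\Lo_RX_s .
$$
The last one has type $(r_{s-1}+r_s,j_{s-1}+j_s)$ and is supported in $\supp X_{s-1}\cap\supp X_s$. So the first term satisfies the same bound, and $(*)$ follows.\fini

In the rest of this section $S_0=k$ is a field. Tensoring $s-1$ copies of the minimal resolution of $k$ with $k$ shows that
$$
\e^s_\ell(S)=\max_{0\leq i\leq\ell}\{\fin(\tor_i^S(k,\ldots,k))-i\}\qquad(s\hbox{ copies of }k).
$$
Theorem \ref{base} with $M_j=k$, together with Lemma \ref{ss} (v), gives $\e_\ell^s(S)\leq\lfloor\ell/2\rfloor r'_S$. This also follows from \cite[Proposition 2.1]{Ch}.

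We now use reduction to the diagonal. Set
$$
B:=S\otimes_k\cdots\otimes_kS\quad(s\hbox{ factors}),\qquad P:=M_1\otimes_k\cdots\otimes_kM_s .
$$
If $(x_a)$ is a basis of $S_1$ and $x_a^{(j)}$ is the copy of $x_a$ in the $j$-th factor, the linear forms $x_a^{(j)}-x_a^{(1)}$, for $j\geq2$, generate the kernel of the multiplication $B\to S$. Let $E$ be the Koszul complex over $B$ on these forms, with its DG algebra structure, and let $K:=E\otimes_BP$. Local cohomology with respect to $B_+$ is still denoted by $H_\im$; the two notions agree on complexes of $S$-modules.

\begin{lemma}\label{filt}
Let $U$ be a DG $E$-module which is a $B$-free resolution of $S$. Assume that, forgetting differentials, $U=E\otimes_k\bigoplus_{j\geq0}W_j$, where $W_j$ is a graded vector space placed in homological degree $j$. Set $U^{(j)}:=E\otimes_kW_{\leq j}$ and $G^{(j)}:=U^{(j)}\otimes_BP$. Then,

{\rm (i)} $H^p_\im(G)\simeq\varinjlim_jH^p_\im(G^{(j)})$,

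{\rm (ii)} $H^p_\im(G^{(j)}/G^{(j-1)})\simeq H^{p+j}_\im(K)\otimes_kW_j$,

{\rm (iii)} $\rho_q(K)\leq\sigma$ for all $q$, $H^q_\im(K)=0$ for $q>d$, and $H^d_\im(K)\simeq H^d_\im(T_0)$.
\end{lemma}

{\it Proof.} The tensor product over $k$ of free $S$-resolutions of the $M_j$ is a free $B$-resolution of $P$. Hence $G\simeq S\Lo_BP\simeq U\otimes_BP$. For degree reasons $\partial W_j\subseteq U^{(j-1)}$. So the $G^{(j)}$ are subcomplexes with union $U\otimes_BP$, and $G^{(j)}/G^{(j-1)}$ is $K\otimes_kW_j$ shifted by $j$. This gives (i) and (ii).

Taking resolutions over polynomial rings shows that $\reg(P)=\sigma$, and $K_i$ is a sum of copies of $P(-i)$. Also $H_0(K)=T_0$, and all the Koszul homology modules $H_i(K)$ are supported in $\supp T_0$. So (iii) follows from Lemma \ref{ss} (i) and (ii).\fini

\begin{thm}\label{field}
If $S_0$ is a field, then $\rho_p(G)\leq\sigma+\e^s_{d-p}(S)$ for every $p\leq d$.
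\end{thm}

{\it Proof.} Write $\e_j$ for $\e^s_j(S)$. We construct $U$ by the usual process of killing cycles (see \cite{Av}). Put $U^{(0)}=U^{(1)}:=E$, so that $W_0=k$ and $W_1=0$. For $j\geq2$, put $U^{(j)}:=U^{(j-1)}\oplus(E\otimes_kW_j)$, where $\partial$ sends a homogeneous basis $(w_a)$ of $W_j$ to cycles whose classes minimally generate the $B$-module $H_{j-1}(U^{(j-1)})$. The union $U$ is a resolution of $S$ as in Lemma \ref{filt}.

Let $\sum b_aw_a+u$ be a cycle in $U_j$, with $j\geq2$, $b_a\in B$ and $u\in U^{(j-1)}$. Then $\sum b_a[\partial w_a]=0$ in $H_{j-1}(U^{(j-1)})$, so the $b_a$ lie in $B_+$. It follows that $\partial U\subseteq B_+U+E_{\geq1}U$.

We claim that $\fin(W_j)\leq j+\e_j$. This is clear for $j\leq1$, and we argue by induction. Consider $\bar U:=U\otimes_Bk=\bar E\otimes_kW$, where $\bar E_i:=E_i\otimes_Bk$ is concentrated in internal degree $i$. Its homology is $\tor^B(S,k)\simeq\tor^S(k,\ldots,k)$. Suppose that $0\neq w\in W_j$ has degree greater than $j+\e_j$. By induction,
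$$
\bar U_{j-1}=\bigoplus_{i\leq j-1}\bar E_{j-1-i}\otimes_kW_i
$$
vanishes in degrees greater than $j-1+\e_{j-1}$. Hence $w$ is a cycle of $\bar U$. It is not a boundary, because $\partial\bar U\subseteq\bar E_{\geq1}\otimes_kW$. This contradicts the definition of $\e_j$, and proves the claim.

By Lemma \ref{filt}, $H^p_\im(G^{(j)}/G^{(j-1)})$ is zero for $j>d-p$, while for $j\leq d-p$
$$
\rho_p(G^{(j)}/G^{(j-1)})=\rho_{p+j}(K)+\fin(W_j)-j\leq\sigma+\e_{d-p}.
$$
The same bound then holds for every $G^{(j)}$, hence for $G$.\fini

{\it Proof of the inequalities in Theorem \ref{D}.} By Lemma \ref{ss} (iv), $\reg(T_i)-i\leq\max_{p\geq-i}\rho_p(G)$. Now apply Theorem \ref{base} or Theorem \ref{field}.\fini

\section{Regularity of an intersection}

\begin{thm}\label{inter}
Let $k$ be a field, $\sh\subset\PP^n_k$ a closed subscheme with coordinate ring $S$, and $\Z_1,\ldots,\Z_s$ closed subschemes of $\sh$ whose intersection $\Z$ has dimension $z\geq0$. Assume that, for every $i\geq1$, the sheaf ${\mathcal T}or_i^{\cO_\sh}(\cO_{\Z_1},\ldots,\cO_{\Z_s})$ has support of dimension at most $i$. Then
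$$
\reg(\Z)\leq\sum_j\reg(\Z_j)+\e^s_z(S)\leq\sum_j\reg(\Z_j)+\lfloor z/2\rfloor\, r'_\sh .
$$
\end{thm}

{\it Proof.} Take for $M_j$ the coordinate ring of $\Z_j$. The coordinate ring of $\Z$ is $T_0/H^0_\im(T_0)$, so that $d=z+1$ and $\reg(\Z)=\max_{1\leq p\leq d}\rho_p(T_0)$. By hypothesis $\dim T_i\leq i+1$ for $i\geq1$. For $1\leq p\leq d$, Lemma \ref{ss} (iii) and Theorem \ref{field} give
$$
\rho_p(T_0)\leq\rho_p(G)\leq\sigma+\e^s_{z+1-p}(S)\leq\sigma+\e^s_z(S).\qquad\Box
$$

{\it Proof of Theorem \ref{A} and of Theorem \ref{C} {\rm (i)}.} Over a regular local ring containing a field, Cohen-Macaulay modules that meet properly have no higher multiple Tor modules \cite[Theorem 1.7 and Corollary 1.8]{Ch}. So the sheaves in Theorem \ref{inter} are supported in dimension at most one.\fini

Notice that there is no error term as soon as the first $z$ steps of the resolution of $k$ over $S$ are linear. For $z=2$ and $\sh$ not linear, the error term is $D-2$, where $D$ is the largest degree of a minimal equation of $\sh$.

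\begin{remark}
Let $\cF_1,\ldots,\cF_s$ be coherent sheaves on $\sh$, all but one locally free, whose tensor product has support of dimension $z\geq1$. If $\cF_j$ is $m_j$-regular, then $M_j:=\bigoplus_{\mu\geq m_j}H^0(\cF_j(\mu))$ has regularity at most $m_j$. The same proof, with $p\geq2$, shows that $\cF_1\otimes\cdots\otimes\cF_s$ is $(\sum m_j+\e^s_{z-1}(S))$-regular. Arapura \cite{Ar} and Totaro \cite[Theorem 3.4]{To}, who also resolve the diagonal, proved subadditivity when $2\dim\sh$ steps of the resolution of $k$ are linear. We see that $z-1$ steps suffice.
\end{remark}

\section{The case of a complete intersection}

In this section $S=R/(f_1,\ldots,f_c)$, where $R$ is a polynomial ring over a field, $c\geq1$, and the $f_a$ form a regular sequence of forms of degrees at least $2$. Let $D$ be the largest of these degrees. We assume $s\geq2$ and keep the notations of section 2.

\begin{pro}\label{ci}
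{\rm (i)} With $s$ copies of $k$, one has for every $\ell\geq 0$
$$
\fin(\tor^S_\ell(k,\ldots,k))-\ell=\e_\ell^s(S)=\lfloor\ell/2\rfloor(D-2).
$$

{\rm (ii)} If $\rho_d(T_0)\geq\sigma$, then $\rho_{d-2h}(G)=\sigma+h(D-2)$ for every $h\geq0$.
\end{pro}

{\it Proof.} Let $B':=S\otimes_kR\otimes_k\cdots\otimes_kR$, with $s-1$ copies of $R$. The forms $x_a^{(j)}-x_a^{(1)}$ are a regular sequence in $B'$, with quotient $S$. The ideal they generate contains the forms $f_a^{(j)}$ for $j\geq2$, which are a regular sequence with quotient $B$. For two such nested regular sequences, Tate's theorem \cite[Theorem 4]{Ta} says that one gets a $B$-free resolution $U$ of $S$ by adjoining to the Koszul complex $E$ one divided power variable of homological degree $2$ for each $f_a^{(j)}$. This variable has internal degree $\deg f_a$. So Lemma \ref{filt} applies, with
$$
W_j=0\ \hbox{ for $j$ odd},\qquad \fin(W_{2h})=hD .
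$$
As $\deg f_a\geq2$, the differential of $U\otimes_Bk$ is zero. This gives (i), and Theorem \ref{C} (ii).

For (ii), Theorem \ref{field} gives the upper bound. Set $p:=d-2h$ and $\mu:=\sigma-d+hD$, so that $\mu+p=\sigma+h(D-2)$. We have to show that $H^p_\im(G)_\mu\neq0$.

If $j>2h$ and $W_j\neq0$, then $j\geq2h+2$, so $H^{p-1}_\im$ and $H^p_\im$ both vanish on $G^{(j)}/G^{(j-1)}$. Therefore $H^p_\im(G)\simeq H^p_\im(G^{(2h)})$, and we have an exact sequence
$$
H^p_\im(G)_\mu\longrightarrow\big(H^d_\im(T_0)\otimes_kW_{2h}\big)_\mu\longrightarrow H^{p+1}_\im(G^{(2h-1)})_\mu .
$$
By Lemma \ref{filt}, $\rho_{p+1}(G^{(2h-1)})\leq\sigma+h(D-2)<\mu+p+1$, so the last term is zero. By the same lemma $\rho_d(T_0)\leq\sigma$, so our hypothesis means that $H^d_\im(T_0)_{\sigma-d}\neq0$. Hence the middle term is not zero.\fini

\begin{cor}\label{crit}
Assume that $\sh={\rm Proj}(S)$ is smooth. Let $\Z_1,\ldots,\Z_s\subset\sh$ be Cohen-Macaulay subschemes meeting properly in a scheme $\Z$ of dimension $z\geq0$, with coordinate ring $A$. Let $r_j\geq\reg(\Z_j)$ be integers such that $\rho_{z+1}(A)\geq\sum r_j$. Then $\reg(\Z_j)=r_j$ for all $j$, and
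$$
\reg(\Z)=\sum_j r_j+\lfloor z/2\rfloor(D-2).
$$
\end{cor}

{\it Proof.} Let $M_j$ be the coordinate ring of $\Z_j$. The modules $T_i$ have finite length for $i\geq1$, so $\rho_p(A)=\rho_p(T_0)=\rho_p(G)$ for $p\geq1$ by Lemma \ref{ss} (iii). In particular $\sum r_j\leq\rho_{z+1}(G)\leq\sigma\leq\sum r_j$, which proves the first claim. Proposition \ref{ci} (ii) with $h=\lfloor z/2\rfloor$, for which $d-2h\geq1$, gives the lower bound for $\reg(\Z)$. The upper bound is Theorem \ref{inter}.\fini

\section{Optimality of the estimates}

In this section $k$ is algebraically closed, and $\sh$ is a smooth complete intersection of dimension $\delta\geq1$, with $S$ and $D$ as in section 4. We use three classical facts.

First, if $\delta\geq3$, every line bundle on $\sh$ is a twist of $\cO=\cO_\sh$ (Grothendieck-Lefschetz).

Second, let $\cF\to\cF'$ be a map of vector bundles with $\rk\cF'=\rk\cF+1$, whose maximal minors define a subscheme $\Y$ of codimension at least two. Then $\Y$ is empty or Cohen-Macaulay of pure codimension two, and the map is injective with cokernel $\cI_\Y\otimes\det\cF'\otimes(\det\cF)^{-1}$ (Hilbert-Burch). Here $\cI_\Y\subset\cO$ is the ideal of $\Y$ in $\sh$.

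Third, by Herzog, Ulrich and Backelin \cite{HUB}, $\sh$ carries an Ulrich bundle, that is, a non zero vector bundle $\cE$ such that $\cE(-j)$ has no cohomology for $1\leq j\leq\delta$. The module $H^0_*(\cE)$ is then maximal Cohen-Macaulay of regularity $0$.

The next result contains Theorem \ref{C} (iii).

\begin{thm}\label{two}
Assume that $k$ has characteristic zero. Let $c_1,c_2\geq2$ be such that $z:=\delta-c_1-c_2\geq0$. There are arithmetically Cohen-Macaulay normal subvarieties $\Z_1,\Z_2\subset\sh$ of codimensions $c_1,c_2$, meeting properly in a normal scheme $\Z$, such that
$$
\reg(\Z)=\reg(\Z_1)+\reg(\Z_2)+\lfloor z/2\rfloor(D-2).
$$
If $z\leq3$, then $\Z_1$ and $\Z_2$ are smooth along $\Z$ and meet transversally.
\end{thm}

{\it Proof.} Let $\cE_1$ be an Ulrich bundle, of rank $e$. By Serre duality, $\cE_2:=\cE_1^\vee\otimes\omega_\sh(\delta+1)$ is also an Ulrich bundle. Fix $t\geq\reg(S)+1$ such that both $\cE_j^\vee(t-1)$ are globally generated, and write $\det(\cE_j^\vee(t))=\cO(a_j)$; then $a_j\geq1$.

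Take general maps $\varphi_j:\cE_j(-t)\to\cO^{e+1}$, with degeneracy loci $\Y_j$, and let $\Y:=\Y_1\cap\Y_2$. By generic smoothness, each $\varphi_j$ and the pair $(\varphi_1,\varphi_2)$ are transverse to the stratifications by rank. Matrices of size $(e+1)\times e$ with a kernel of dimension $i$ have codimension $i(i+1)$. So, if they are not empty, the $\Y_j$ have codimension two, $\Y$ has codimension four, and each of these schemes is smooth outside a subset of codimension at least four in it. Moreover, the singular loci of the $\Y_j$ meet $\Y$ in codimension at least four. We have resolutions
$$
0\to\cE_j(-t-a_j)\to\cO(-a_j)^{e+1}\to\cO\to\cO_{\Y_j}\to0 .
$$
As the intersection is proper, their tensor product gives an exact sequence
$$
0\to\cL_4\to\cL_3\to\cL_2\to\cL_1\to\cI_\Y\to0 .
$$
Here $\cL_1$ and $\cL_2$ are sums of twists of $\cO$, $\cE_1$ and $\cE_2$, so they have no intermediate cohomology. For $\mu:=2t+a_1+a_2-\delta-1$, one has
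$$
\cL_3(\mu)=(\cE_1\oplus\cE_2)(t-\delta-1)^{e+1},\qquad\cL_4(\mu)=\cE_1\otimes\cE_1^\vee\otimes\omega_\sh .
$$
Thus $H^{\delta-2}(\cL_1(\mu))=H^{\delta-1}(\cL_2(\mu))=H^\delta(\cL_3(\mu))=0$. It follows that $H^{\delta-3}(\cI_\Y(\mu))$ maps onto $H^\delta(\cL_4(\mu))$, which is dual to ${\rm End}(\cE_1)\neq0$. In particular $\Y$ is not empty. Let $A_\Y$ be its coordinate ring, which has dimension $\delta-3$. Since $S$ is Cohen-Macaulay, $H^{\delta-3}_\im(A_\Y)_\mu\simeq H^{\delta-3}(\cI_\Y(\mu))$. Setting $r_j:=t+a_j-2$, we get
$$
\rho_{\delta-3}(A_\Y)\geq\mu+\delta-3=r_1+r_2 .
$$
On the other hand $H^1_*(\cE_j)=0$, so the coordinate ring $A_j$ of $\Y_j$ fits in an exact sequence
$$
0\to H^0_*(\cE_j)(-t-a_j)\to S(-a_j)^{e+1}\to S\to A_j\to0 .
$$
Hence $A_j$ is Cohen-Macaulay and $\reg(A_j)\leq\max\{\reg(S)+a_j-1,\,t+a_j-2\}=r_j$.

Let $\Z_j$ be the section of $\Y_j$ by $c_j-2$ general hyperplanes, chosen independently for $j=1,2$. It is arithmetically Cohen-Macaulay of positive dimension, hence connected, and $\reg(\Z_j)\leq r_j$. By Bertini's theorem, the estimates on singular loci persist for the Cohen-Macaulay schemes $\Z_1$, $\Z_2$ and $\Z$. This gives normality and the last assertion.

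Finally, let $N$ be a module of dimension $m\geq2$ and $x$ a linear non zero divisor on $N$. The exact sequence $H^{m-1}_\im(N/xN)_{\nu+1}\to H^m_\im(N)_\nu\to H^m_\im(N)_{\nu+1}$ shows that $\rho_{m-1}(N/xN)\geq\rho_m(N)$. Cutting $\Y$ by one hyperplane at a time and saturating, we find that the coordinate ring $A$ of $\Z$ satisfies $\rho_{z+1}(A)\geq r_1+r_2$. Corollary \ref{crit} concludes the proof.\fini

For an arbitrary number of factors, we will construct subschemes of regularity $r$ that cut a fixed linear space along a hypersurface of degree $r+1$. We need a projective variant of the approximations of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{approx}
Let $\cG$ be a $0$-regular coherent sheaf on $\sh$. There is an exact sequence $\cP\to\cE\to\cG\to0$, where $\cE$ is a $0$-regular vector bundle and $\cP$ is a finite sum of $0$-regular twists of $\cO$.
\end{lemma}

{\it Proof.} Let $\cF_\bullet$ be a locally free resolution of $\cG$ of length $\delta$. Every coherent sheaf is a quotient of a finite sum of sheaves $\cO(-N)$ with $N\geq\reg(S)$. So there is a quasi-isomorphism $\cQ^\bullet\to\cF_\bullet^\vee$, where each $\cQ^i$ is such a sum and $\cQ^i=0$ for $i>\delta$.

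Let ${\mathcal C}:=\coker(\cQ^{-1}\to\cQ^0)$. It is resolved by $\cQ^{\leq0}$, so for every closed point $x$
$$
{\mathcal T}or_1({\mathcal C},k(x))\simeq H^{-1}(\cQ^\bullet\otimes k(x))\simeq H^{-1}(\cF_\bullet^\vee\otimes k(x))=0 .
$$
Hence ${\mathcal C}$ is locally free, and the complex of vector bundles ${\mathcal C}\to\cQ^1\to\cdots\to\cQ^\delta$ is quasi-isomorphic to $\cF_\bullet^\vee$. Dualizing gives an exact sequence
$$
0\to(\cQ^\delta)^\vee\to\cdots\to(\cQ^1)^\vee\to{\mathcal C}^\vee\to\cG\to0 .
$$
The $(\cQ^i)^\vee$ are $0$-regular. So is the kernel of ${\mathcal C}^\vee\to\cG$, which they resolve, and therefore so is ${\mathcal C}^\vee$. Take $\cE:={\mathcal C}^\vee$ and $\cP:=(\cQ^1)^\vee$.\fini

\begin{thm}\label{many}
Let $s\geq2$ and $z\geq0$. Assume that $\delta\geq z+2s$ and that $\sh$ contains a linear space $\Lambda$ of dimension $z+s$. For all large enough $r_1,\ldots,r_s$, there are Cohen-Macaulay subschemes $\Z_j\subset\sh$ with $\reg(\Z_j)=r_j$, meeting properly in a scheme $\Z$ of dimension $z$, such that
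$$
\reg(\Z)=\sum_jr_j+\lfloor z/2\rfloor(D-2).
$$
\end{thm}

{\it Proof.} Lemma \ref{approx} gives a map $\varphi:\cP\to\cE$ with cokernel $\cO_\Lambda$. Adding to $\cP$ a summand on which $\varphi$ is zero, we may assume that $b:=\rk\cP-\rk\cE+1\geq2$. Fix $N$ at least equal to all the twists occurring in $\cP$, and let $\cL:=\cO(N)^{b-1}\oplus\cO(N')$ with $N'\geq N$. Then $\cL$ is $0$-regular and ${\mathcal H}om(\cP,\cL)$ is globally generated. Define $r$ by
$$
\det\cE\otimes\det\cL\otimes(\det\cP)^{-1}=\cO(r+1).
$$
As $N'$ varies, $r$ takes every large enough value. We assume $r\geq\reg(S)$.

For $\psi:\cP\to\cL$, let $\Y$ be the degeneracy locus of $(\varphi,\psi):\cP\to\cE\oplus\cL$. A closed point $x$ lies in $\Y$ if and only if $\psi(x)$ is not injective on $\ker\varphi(x)$. This kernel has dimension $b-1$ if $x\notin\Lambda$, and $b$ if $x\in\Lambda$. So the condition $x\in\Y$ has codimension two, respectively one, in the space of all $\psi$. A dimension count shows that, for any given locally closed sets $V\subseteq\sh\setminus\Lambda$ and $V'\subseteq\Lambda$, a general $\psi$ satisfies
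$$
\dim(\Y\cap V)\leq\dim V-2,\qquad\dim(\Y\cap V')\leq\dim V'-1.\leqno(**)
$$
In particular $\Y$ has codimension at least two and does not contain $\Lambda$. By Hilbert-Burch, $\Y$ is Cohen-Macaulay and there is an exact sequence
$$
0\to\cP\to\cE\oplus\cL\to\cI_\Y(r+1)\to0 .
$$
It shows that $\cI_\Y$ is $(r+1)$-regular. So is the ideal sheaf of $\sh$ in $\PP^n$, hence $\reg(\Y)\leq r$.

The map $\cE\to\cO_\Lambda$, extended by zero on $\cL$, induces a surjection $\cI_\Y(r+1)\otimes\cO_\Lambda\to\cO_\Lambda$. Its source has rank one on $\Lambda$, so $\cO_\Lambda$ is the quotient of the source by its torsion. The image of $\cI_\Y(r+1)\otimes\cO_\Lambda$ in $\cO_\Lambda(r+1)$ is this same quotient. Therefore $\cI_\Y\cO_\Lambda\simeq\cO_\Lambda(-r-1)$, that is, $\Y\cap\Lambda$ is a hypersurface of degree $r+1$ in $\Lambda$.

Choose successively such schemes $\Y_1,\ldots,\Y_s$, for $r=r_1,\ldots,r_s$. By $(**)$, we may assume that $\bigcap\Y_j\setminus\Lambda$ has dimension at most $\delta-2s$, and that $\Gamma:=\Lambda\cap\bigcap\Y_j$ is a complete intersection in $\Lambda$, of dimension $z$ and type $(r_1+1,\ldots,r_s+1)$.

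Let $\Z_1$ be the section of $\Y_1$ by $\delta-2s-z$ general hyperplanes containing $\Lambda$, and let $\Z_j:=\Y_j$ for $j\geq2$. Outside $\Lambda$, each hyperplane lowers dimensions by one. Hence $\dim\Z=z$ and
$$
\dim\Z_1\leq\max\{z+2s-2,\,z+s-1\}=\dim\Y_1-(\delta-2s-z).
$$
So the equations of the hyperplanes are locally a regular sequence on $\Y_1$. It follows that $\Z_1$ is Cohen-Macaulay, that $\reg(\Z_1)\leq\reg(\Y_1)\leq r_1$, and that the $\Z_j$ meet properly.

The coordinate ring $A$ of $\Z$ maps onto the coordinate ring $A_\Gamma$ of $\Gamma$, and both have dimension $z+1$. Therefore $\rho_{z+1}(A)\geq\rho_{z+1}(A_\Gamma)=\sum r_j$, and Corollary \ref{crit} applies.\fini

{\it Proof of Theorem \ref{B}.} Let $m:=z+s$, and let $\Lambda\subset\PP^{2m+1}$ be defined by $x_0=\cdots=x_m=0$. For general forms $g_i$ of degree $r$, the hypersurface $\sum_{i=0}^m x_ig_i=0$ is smooth. Along $\Lambda$, this holds because the $g_i$ have no common zero there. Elsewhere it follows from Bertini's theorem, since these hypersurfaces define an embedding of the complement of $\Lambda$. Apply Theorem \ref{many} with $\delta=2m$ and $D=r+1$.\fini

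{\it Proof of the optimality in Theorem \ref{D}.} We take for $S$ a hypersurface ring of degree $D\geq2$, so that $r'_S=D-2$. If $d=0$, take $M_j=k$ and use Proposition \ref{ci} (i).

Suppose that $d\geq1$ and $i+d$ is even. Take a smooth hypersurface of positive dimension containing a linear space $\Lambda$ of dimension $d-1$, and a surjection $\cE\to\cO_\Lambda$ as in Lemma \ref{approx}. Let $M_1$ be the coordinate ring of $\Lambda$, and $M_j:=\bigoplus_{\mu\geq0}H^0(\cE(\mu))$ for $j\geq2$. These modules have regularity at most $0$, $\dim T_0=d$, and $T_j$ has finite length for $j\geq1$. There is a map $T_0\to M_1$ with cokernel of finite length, so $\rho_d(T_0)\geq\rho_d(M_1)=0\geq\sigma$. Lemma \ref{ss} (v) and Proposition \ref{ci} (ii) give
$$
\reg(T_i)-i\geq\rho_{-i}(G)=\sigma+\frac{i+d}{2}(D-2).
$$

If $d\geq1$ and $i+d$ is odd, take the example for $(i,d-1)$ and adjoin a variable to the ring and to the modules. The regularities are unchanged, and the higher Tor modules have dimension at most one.\fini

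\section{On the hypotheses}

Here $k$ has characteristic zero. We first show that none of the three local conditions in Theorem \ref{A} may fail along a surface.

\begin{example}
For $e\geq3$, let $g:=xu^{e-1}-yv^{e-1}$. Caviglia \cite{Ca1} showed that the ring $C:=k[x,y,u,v]/(x^e,y^e,g)$ has regularity $e^2-2$. In the three cases below, $\Z$ is supported on a plane and $\reg(\Z)\geq e^2-2$, while the regularities of $\sh$ and of the $\Z_j$ are at most linear in $e$. The coordinates are those occurring in the equations and one more, $w$, so that all ideals are saturated.

(a) {\it Properness.} The three hypersurfaces $x^e$, $y^e$ and $g$ of $\PP^4$ meet in a scheme with coordinate ring $C[w]$.

(b) {\it The Cohen-Macaulay property.} In $\PP^6$, the schemes $\Z_1:=V(a^2,ac)$ and $\Z_2:=V(x^e,y^e,g+c^e)$ meet properly. The part of degree one in $a$ of the coordinate ring of $\Z$ is $C[w](-1)$, and it is a direct summand over the polynomial ring in the other variables.

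(c) {\it Regularity of $\sh$.} In $\PP^7$, the complete intersections $\Z_1:=V(a,b,c)$ and $\Z_2:=V(x^e+a^e,\,y^e+b^e,\,g+c^e)$ meet properly in the hypersurface $\sh$ defined by
$$
F:=a(x^e+a^e)+b(y^e+b^e)+c(g+c^e),
$$
and $\Z$ has coordinate ring $C[w]$. The equations $F_u=F_x=0$ give $ax=0$, and then $F_a=0$ gives $a=x=0$. Likewise $b=y=0$ at a singular point, and then $F_c=0$ gives $c=0$. So $\sh$ is irreducible and its singular locus is a plane.
\end{example}

Next, in Theorem \ref{A} the regularity of $\Z$ cannot be bounded in terms of $\dim\Z$ and the $\reg(\Z_j)$ alone. The example is a linear section of a scroll, of the kind studied in \cite{NTV}.

\begin{example}
Let $m\geq2$, and take coordinates $u,v,w,a_1,\ldots,a_m,b_1,\ldots,b_m$ on $\PP^{2m+2}$. Let $\Z_1$ be the linear space defined by $b_1=a_m=0$ and $b_{i+1}=a_i$ for $1\leq i<m$. Let $\Z_2$ be defined by the $2\times2$ minors of
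$$
\begin{pmatrix}u&a_1&\cdots&a_m\\ v&b_1&\cdots&b_m\end{pmatrix}.
$$
It is Cohen-Macaulay, of codimension $m$ and regularity $1$. Both lie on the hypersurface $\sh$ defined by
$$
\sum_{i=1}^mu^{m-i}v^{i-1}(ub_i-va_i)=u^mb_1+\sum_{i=1}^{m-1}u^{m-i}v^i(b_{i+1}-a_i)-v^ma_m ,
$$
which is smooth where $(u,v)\neq(0,0)$.

The coordinate ring of $\Z$ is $k[u,v,w]\oplus N[w]$, where $N$ is the $k[u,v]$-module with generators $a_1,\ldots,a_{m-1}$ and relations $ua_{i-1}=va_i$ for $1\leq i\leq m$ (with $a_0=a_m=0$). This module has finite length and top degree $m-1$. So $\Z$ is supported on a plane, the intersection is proper in $\sh$, and $\sh$ is smooth at all points of $\Z$ but one. One has $\reg(\Z_1)=0$, $\reg(\Z_2)=1$ and $\reg(\Z)=m-1$. The bound of Theorem \ref{A} is $m$.
\end{example}

Finally, the equality of \cite[Theorem 0.2]{Ch} fails for some modules whose Tor modules vanish eventually. The ring below is due to Gasharov, and the complex and modules come from the work of Jorgensen and \c Sega \cite{JSe}.

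\begin{example}\label{JS}
Let
$$
S:=k[x_1,\ldots,x_4]/(x_1^2,\,x_2^2,\,x_3^2,\,x_4^2,\,x_3x_4,\,x_1x_4+x_2x_4,\,2x_1x_3+x_2x_3),
$$
which has Hilbert function $1,4,3$. The matrices
$$
\partial_i:=\begin{pmatrix}x_1&2^ix_3\\ x_4&x_2\end{pmatrix}
$$
satisfy $\partial_i\partial_{i+1}=0$. Each of them is injective on $S_0^{\oplus2}$ and maps $S_1^{\oplus2}$ onto $S_2^{\oplus2}$. Counting dimensions, they form a linear resolution of $M:=\coker(\partial_1)$, and $\reg(M)=1$.

Let $N:=k[t]/(t^2)$, where $x_1$ acts as $2t$ and $x_2,x_3,x_4$ act as $t$. On $N^2$, $\partial_i$ acts as $t$ times a scalar matrix of determinant $2-2^i$. Hence $\tor_i^S(M,N)=0$ for $i\geq2$, and $\reg(M\otimes_SN)=1$. However, $\reg(M)+\reg(N)-\reg(S)=0$.
\end{example}

\end{document}
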